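\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\Sph{{\mathbb S}^{d-1}}
\newcommand\A{{\mathcal A}}
\newcommand\EC{{\mathbb E}_{\mathcal C}}
\newcommand{\Var}{{\rm Var}}

\begin{document}
\title{A short proof of the second moment criterion for the number of roots of a stationary Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X:\R^d\to\R^d$ be a stationary Gaussian field with independent isotropic coordinates. Aza\"is and Le\'on proved that the number of roots of $X(t)-u$ has a finite second moment if and only if an integral of Geman's type converges. We give a short proof that obtains both implications together, at every level. An elementary inequality for polynomials reduces the two-point Kac-Rice integrand to the mean square of one determinant, which we compute exactly. We then use the same inequality to remove the assumptions of independence and isotropy.
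\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification}: 60G15, 60G60

\section{Introduction}

The formula of Kac \cite{Kac} and Rice \cite{Rice} expresses the mean number of zeros of a Gaussian process as an integral. Its analogue for the second factorial moment is a double integral, which may diverge on the diagonal. For stationary processes on the line, Cram\'er and Leadbetter \cite{CL} found a condition on the covariance that prevents this. Geman \cite{Ge} proved that it is necessary, and Kratz and Le\'on \cite{KL} showed that the criterion is the same at all levels.

For random fields most of the literature gives sufficient conditions. See \cite{AH,EF,DT} for the second moment of the number of critical points, and \cite{GS,AnL} for higher moments of smoother fields. The work closest to ours is that of Aza\"is and Le\'on \cite{AL}, who obtained a necessary and sufficient condition for fields $\R^d\to\R^d$ with independent isotropic coordinates. We know of no other proof of their theorem for $d>1$.

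Their argument (we refer throughout to the arXiv version of May 2019) studies the joint law of the Jacobian matrices at two nearby roots. One column of each matrix is divided by a conditional standard deviation. To keep the rescaled means bounded, a case analysis on the fourth spectral moment is needed. The rescaled laws are then placed in a compact family. Finally, an argument on the Grassmannian shows that the determinants are almost surely nonzero for every law of the family, including the singular ones.

The proof given here needs none of these steps. For polynomials $P,Q$ of bounded degree in a Gaussian vector, $\E|PQ|$ is comparable to $\|P\|_2\|Q\|_2$, with constants that \emph{do not depend on the mean or on the covariance}. The dependence between the two Jacobians is therefore irrelevant, and nothing has to be rescaled. What remains is the mean square of a determinant with independent entries, and it is given by an identity.

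The inequality is not new. It is a soft form of the Gelfond-Mahler bounds for products of polynomials \cite{Ma}, and it also follows from the much finer estimates of \cite{CW}. We prove it in a few lines by compactness. Compactness is also the tool in \cite{AL}; the gain comes from applying it to polynomials rather than to Gaussian laws. The reduction to an integral near the diagonal is standard and is the one used in \cite{AL}. The only result on level sets that we quote is the Kac-Rice formula.

Section \ref{s:line} presents the method on the line. Section \ref{s:main} proves the theorem of Aza\"is and Le\'on. Section \ref{s:gen} is a complement, not used in that proof, in which independence and isotropy are dropped; to our knowledge the necessity part is new there. The three lemmas are proved in the appendix.

\section{Real processes on the line}\label{s:line}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, and $\|V\|_2=(\E|V|^2)^{1/2}$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the law of the field and on the level, but not on the points considered. The relation $x\asymp y$ means $cy\le x\le Cy$, and N.D. stands for non degenerate. Conditional laws are defined by Gaussian regression.

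Let $Y$ be a centred stationary Gaussian process on $\R$ with $C^1$ paths, $\Var\,Y(0)=1$ and $\Var\,Y'(0)>0$. Fix a level $v$ and set
$$
\sigma^2(r)=\Var\big(Y'(0)\,\big|\,Y(0),Y(r)\big),\qquad
m(r)=\E\big(Y'(0)\,\big|\,Y(0)=Y(r)=v\big).
$$

\begin{lemma}\label{l:reg}
For $r>0$ small enough, $(Y(0),Y(r))$ is N.D., its density satisfies $p_{Y(0),Y(r)}(v,v)\asymp 1/r$, and $|m(r)|\le Cr$.
\end{lemma}

\begin{lemma}\label{l:prod}
For all integers $n,k\ge1$ there is $c_{n,k}>0$ with the following property. If $G$ is a Gaussian vector in $\R^n$, with any mean and any covariance (possibly singular), and $P,Q$ are real polynomials of degree at most $k$, then
$$
c_{n,k}\,\|P(G)\|_2\|Q(G)\|_2\le \E|P(G)Q(G)|\le \|P(G)\|_2\|Q(G)\|_2 .
$$
\end{lemma}

Given $Y(0)=Y(r)=v$, both $Y'(0)$ and $Y'(r)$ have mean square $\sigma^2(r)+m^2(r)$, by time reversal. The two lemmas therefore show that the integrand of Rice's formula for the second factorial moment satisfies
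$$
\E\big(|Y'(0)Y'(r)|\,\big|\,Y(0)=Y(r)=v\big)\,p_{Y(0),Y(r)}(v,v)\asymp\frac{\sigma^2(r)+m^2(r)}{r}.
$$
Since $m^2(r)/r$ is bounded, the integrand is integrable at zero exactly when $\sigma^2(r)/r$ is. This is the criterion of \cite{Ge,KL}. Note that $m$ is never compared with $\sigma$. The next section repeats this computation in any dimension $d\ge1$.

\section{Random fields from $\R^d$ to $\R^d$}\label{s:main}

\subsection{Setting and statement}

We consider a field $X=(X_1,\dots,X_d):\R^d\to\R^d$ and the two hypotheses of \cite{AL}.
\begin{itemize}
\item[$(H_1)$] $X$ is Gaussian and stationary with $C^1$ paths. Each of $X(0)$ and $X'(0)$ is N.D.
\item[$(H_2)$] The coordinates $X_i$ are independent and isotropic.
\end{itemize}
As there, we normalize $X$ to be centred with $\Var\,X(0)=I_d$. Let $N(u,S)$ be the number of $t\in S$ with $X(t)=u$. Writing $\partial_\theta$ for the derivative in the direction $\theta$, define
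$$
\sigma^2_{\max}(r)=\max_{1\le i\le d}\ \max_{\theta\in\Sph}\Var\big(\partial_\theta X_i(0)\,\big|\,X(0),X(r\theta)\big).
$$

\begin{theorem}[Aza\"is and Le\'on]\label{t:main}
Under $(H_1)$ and $(H_2)$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\E\big(N(u,S)^2\big)<\infty$ for some $u\in\R^d$ and some compact $S$ with non-empty interior.
\item $\E\big(N(u,S)^2\big)<\infty$ for every $u\in\R^d$ and every compact $S$.
\item The integral $\displaystyle\int\frac{\sigma^2_{\max}(r)}{r}\,dr$ converges at $0$.
\end{enumerate}
\end{theorem}

Fix $u$. Let $\EC$ be the expectation conditional on $\mathcal C=\{X(0)=X(t)=u\}$, and put
$$
\A(t)=\EC\big|\det X'(0)\,\det X'(t)\big|.
$$
The next lemma is the usual consequence of the Kac-Rice formula.

\begin{lemma}\label{l:KR}
Let $X:\R^d\to\R^d$ be a stationary Gaussian field with $C^1$ paths. Suppose that for small $t\ne0$ the vector $(X(0),X(t))$ is N.D. and
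\begin{equation}\label{e:dens}
p_{X(0),X(t)}(u,u)\asymp|t|^{-d}.
\end{equation}
If $\int\A(t)|t|^{-d}dt$ converges at $0$, then $\E\big(N(u,S)^2\big)<\infty$ for every compact $S$. If it diverges at $0$, then $\E\big(N(u,S)^2\big)=\infty$ for every compact $S$ with non-empty interior.
\end{lemma}

\subsection{Proof of Theorem \ref{t:main}}

Fix $u$ and let $r=|t|$ be small. By $(H_2)$ the law of $X$ is invariant under all isometries of the parameter space, so we may take $t=re_1$. Let $\sigma_i^2(r)$ and $m_i(r)$ be the quantities of Section \ref{s:line} for the process $s\mapsto X_i(se_1)$ at the level $u_i$, and let $\lambda_i=\Var\,\partial_1X_i(0)>0$. By independence and isotropy, $\sigma^2_{\max}=\max_i\sigma_i^2$. By independence and Lemma \ref{l:reg}, the vector $(X(0),X(t))$ is N.D. and \eqref{e:dens} holds.

\medskip\noindent\emph{From two determinants to one.}
The isometry $s\mapsto t-s$ exchanges $0$ and $t$, so $\det X'(0)$ and $\det X'(t)$ have the same conditional mean square. Given $\mathcal C$, both are polynomials of degree $d$ in the Gaussian vector $(X'(0),X'(t))$ of $\R^{2d^2}$. Lemma \ref{l:prod} gives
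\begin{equation}\label{e:one}
\A(t)\asymp\EC\big[(\det X'(0))^2\big].
\end{equation}

\noindent\emph{The mean square of the determinant.}
For $j\ge2$, the reflection $s_j\mapsto-s_j$ of the parameter changes the sign of $\partial_jX_i(0)$. It leaves unchanged $X_i(0)$, $X_i(t)$ and $\partial_kX_i(0)$ for $k\ne j$. Hence $\partial_jX_i(0)$ is uncorrelated with all these variables. The $X_i$ being independent, it follows that, given $\mathcal C$, the $d^2$ entries of $X'(0)$ are independent, with
$$
\partial_1X_i(0)\sim \mathcal N\big(m_i(r),\sigma_i^2(r)\big),\qquad \partial_jX_i(0)\sim \mathcal N(0,\lambda_i)\quad(j\ge2).
$$
Expand the determinant as a sum over permutations. Two distinct permutations differ in at least two columns, hence in some column $j\ge2$. The product of their terms then contains a centred entry exactly once, and has mean zero. Only the squares remain, so
\begin{equation}\label{e:exact}
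\EC\big[(\det X'(0))^2\big]=(d-1)!\sum_{i=1}^d\big(\sigma_i^2(r)+m_i^2(r)\big)\prod_{k\ne i}\lambda_k .
\end{equation}

\noindent\emph{Conclusion.}
Since $|m_i(r)|\le Cr$, relations \eqref{e:one} and \eqref{e:exact} give
$$
c\,\sigma^2_{\max}(r)\le\A(t)\le C\big(\sigma^2_{\max}(r)+r^2\big).
$$
Passing to polar coordinates, we see that for each $u$ the integral $\int\A(t)|t|^{-d}dt$ converges at $0$ if and only if (c) holds. Lemma \ref{l:KR} yields (a)$\Rightarrow$(c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. \qed

\section{Fields without independence or isotropy}\label{s:gen}

\subsection{The general criterion}

Without $(H_2)$ we lose the identity \eqref{e:exact}, but Lemma \ref{l:prod} still leaves only one determinant to estimate. Let $d\ge2$ and replace $(H_2)$ by
\begin{itemize}
\item[$(H_3)$] The vector $(X(0),X'(0))$ is N.D.
\end{itemize}
This is a consequence of $(H_1)$ and $(H_2)$. Let $\mu$ be the sum of the spectral measures of $X_1,\dots,X_d$. It is finite, and $\int|\xi|^2d\mu(\xi)<\infty$.

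\begin{theorem}\label{t:gen}
Under $(H_1)$ and $(H_3)$, each of the statements (a), (b), (c) of Theorem \ref{t:main} is equivalent to
\begin{enumerate}[label=(\alph*),start=4]
\item $\displaystyle\int|\xi|^2\log(1+|\xi|)\,d\mu(\xi)<\infty$.
\end{enumerate}
\end{theorem}

On the line, (d) is the known spectral form of Geman's condition. The upper bound below follows the use of Hadamard's inequality in \cite{AL}. For the lower bound we discard the low frequencies, a device familiar from the study of local nondeterminism (see for instance \cite{LX}).

\begin{proof}
Set $K=8\sqrt{2d}$ and
$$
\varepsilon^2(r)=\int|\xi|^2\min(2,r|\xi|)^2d\mu(\xi),\qquad T(r)=\int_{|\xi|>K/r}|\xi|^2d\mu(\xi).
$$
By dominated convergence, $\varepsilon(r)\to0$ as $r\to0$. By Tonelli's theorem, for $\delta>0$,
\begin{align*}
\int_0^1\varepsilon^2(r)\frac{dr}r&\le\int|\xi|^2\big(2+4\log^+|\xi|\big)\,d\mu(\xi),\\
\int_0^\delta T(r)\frac{dr}r&=\int|\xi|^2\log^+\big(\delta|\xi|/K\big)\,d\mu(\xi).
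\end{align*}
So (d) makes the first integral finite, and the finiteness of the second implies (d). By Lemma \ref{l:KR}, it suffices to prove, for each $u$ and for small $r$, the estimate \eqref{e:dens} and
\begin{equation}\label{e:goal}
cT(r)\le\sigma^2_{\max}(r)\le\varepsilon^2(r),\qquad
cT(r)\le\int_{\Sph}\A(r\theta)\,d\theta\le C\varepsilon^2(r),
\end{equation}
where $d\theta$ is the uniform probability on the sphere.

\medskip\noindent\emph{Regression.}
Let $t=r\theta$. Choose an orthogonal matrix $O$ with first column $\theta$, and write $X'(0)O=(\partial_\theta X(0),M)$, so that $M$ has $d-1$ columns. Put
$$
\Delta=\frac{X(t)-X(0)}r,\qquad W=\partial_\theta X(0)-\Delta,\qquad Z=(X(0),\Delta,M).
$$
The inequality $|e^{ix}-1-ix|\le|x|\min(2,|x|)$ gives $\|W\|_2\le\varepsilon(r)$. As $\Delta$ is a function of $(X(0),X(t))$, we get $\sigma^2_{\max}(r)\le\varepsilon^2(r)$.

Moreover, $Z$ is within $\varepsilon(r)$ of $(X(0),X'(0)O)$ in $L^2$. By $(H_3)$, for small $r$ the eigenvalues of $\Var\,Z$ stay in a fixed compact subset of $(0,\infty)$. Since $\mathcal C=\{X(0)=u,\ \Delta=0\}$, this has four consequences, all uniform in $\theta$.
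\begin{enumerate}[label=(\roman*)]
\item $p_{X(0),X(t)}(u,u)=r^{-d}p_{X(0),\Delta}(u,0)\asymp r^{-d}$, which is \eqref{e:dens}.
\item Given $\mathcal C$, any $V$ in the Gaussian space of $X$ has mean at most $C\|V\|_2$ in absolute value, and variance at most $\|V\|_2^2$.
\item Given $\mathcal C$, the density of $M$ is at least $c$ on the unit ball.
\item $W=LZ+R_\theta$, where $R_\theta$ is centred and independent of $Z$, and the deterministic matrix $L$ satisfies $|L|\le C\varepsilon(r)$.
\end{enumerate}
Conditioning on more variables lowers the variance, so
\begin{equation}\label{e:Rs}
\|R_\theta\|_2^2=\sum_{i}\Var\big(\partial_\theta X_i(0)\,\big|\,Z\big)\le d\,\sigma^2_{\max}(r).
\end{equation}

\noindent\emph{The determinant.}
Given $\mathcal C$, we have $|\det X'(0)|=|\det(W,M)|\le|W|\,|M|^{d-1}$. By (ii) and the Cauchy-Schwarz inequality, its mean square is at most $C\varepsilon^2(r)$. In the other direction, $\det(W,M)=\det(LZ,M)+\det(R_\theta,M)$, and by (iv) these two terms are orthogonal given $\mathcal C$. Using (iii),
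$$
\EC\big[(\det X'(0))^2\big]\ge\EC\big[\det(R_\theta,M)^2\big]\ge c\,\E\int_{|y|\le1}\det(R_\theta,y)^2\,dy .
$$
By rotation invariance, the integral over the $d\times(d-1)$ matrices $y$ is a positive constant times $|R_\theta|^2$. By stationarity, the same bounds hold for $\det X'(t)$ with $-\theta$ in place of $\theta$. Lemma \ref{l:prod} now gives
\begin{equation}\label{e:RA}
c\,\|R_\theta\|_2\|R_{-\theta}\|_2\le\A(r\theta)\le C\varepsilon^2(r).
\end{equation}

\noindent\emph{High frequencies.}
The spectral representation splits $X$ into two independent stationary fields, carrying the frequencies $|\xi|\le K/r$ and $|\xi|>K/r$. Call the second one $X^\sharp$, and let $\Delta^\sharp,Z^\sharp$ be built from it as $\Delta,Z$ are built from $X$. With $T=T(r)$ and $r\le K$,
$$
\|\Delta^\sharp\|_2\le\frac2r\|X^\sharp(0)\|_2\le\frac2K\sqrt T,\qquad
\|Z^\sharp\|_2^2\le\int_{|\xi|>K/r}(1+|\xi|^2)\,d\mu(\xi)\le2T.
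$$
Let $q(\theta)=\|\partial_\theta X^\sharp(0)\|_2^2=\int_{|\xi|>K/r}\langle\xi,\theta\rangle^2d\mu(\xi)$. By independence of the two fields,
$$
\|R_\theta\|_2\ge\|\partial_\theta X^\sharp(0)-\Delta^\sharp-LZ^\sharp\|_2
\ge\sqrt{q(\theta)}-\Big(\frac2K+C\varepsilon(r)\Big)\sqrt T .
$$
For small $r$ the last term is at most $\frac12\sqrt{T/(2d)}$. The function $q$ is even, is at most $T$, and has mean $T/d$ on the sphere. Hence $q\ge T/(2d)$ on a symmetric set of directions of measure at least $1/(2d)$. On this set $\|R_{\pm\theta}\|_2^2\ge T/(8d)$. Together with \eqref{e:Rs} and \eqref{e:RA}, this proves \eqref{e:goal}.
\end{proof}

\subsection{Sufficiency and critical points}

The matrix $M$ was included in $Z$ only to bound $\A$ from below. With $Z=(X(0),\Delta)$, the same proof gives (c)$\Leftrightarrow$(d)$\Rightarrow$(b) for every centred stationary Gaussian field with $C^1$ paths such that
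\begin{equation}\label{e:weak}
(X(0),\partial_\theta X(0))\ \text{ is N.D. for every }\theta\in\Sph .
\end{equation}

This extends to all levels the sufficient condition given in \cite{AL} for $u=0$ without $(H_2)$. That result is stated there under $(H_1)$ alone, but its estimate of the density uses \eqref{e:weak}. Hypothesis $(H_1)$ does not imply \eqref{e:weak}, as $X=(f,\partial_1f)$ on $\R^2$ shows, and we make no claim when \eqref{e:weak} fails.

The sufficient condition of \cite{AL} for critical points also follows. Let $Y$ be a real stationary Gaussian field with $C^2$ paths, with $\nabla Y(0)$ N.D. and $Y''(0)$ N.D. among symmetric matrices. Then $Y''(0)\theta$ is N.D. and, by stationarity, independent of $\nabla Y(0)$. So $X=\nabla Y$ satisfies \eqref{e:weak}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:reg}]
The covariance $\Gamma$ of $Y$ is even and $C^2$, with $\lambda=-\Gamma''(0)>0$. Hence $1-\Gamma(r)\sim\lambda r^2/2$ and $\Gamma'(r)=O(r)$. The covariances of $Y'(0)$ with $Y(0)$ and $Y(r)$ are $0$ and $-\Gamma'(r)$. The vector $(v,v)$ is an eigenvector of $\Var(Y(0),Y(r))$ for the eigenvalue $1+\Gamma(r)$. Therefore
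$$
p_{Y(0),Y(r)}(v,v)=\frac{e^{-v^2/(1+\Gamma(r))}}{2\pi\sqrt{1-\Gamma^2(r)}}\asymp\frac1r,\qquad
m(r)=-\frac{v\,\Gamma'(r)}{1+\Gamma(r)}=O(r).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:prod}]
The upper bound is the Cauchy-Schwarz inequality. For the lower bound, note that $G$ has the law of an affine image of a standard Gaussian vector of $\R^n$. An affine substitution does not raise degrees, so we may assume that $G$ is standard. Then $P\mapsto\|P(G)\|_2$ is a norm on the finite-dimensional space of polynomials of degree at most $k$. The function $(P,Q)\mapsto\E|P(G)Q(G)|$ is continuous. It is positive when $P,Q\ne0$, because a nonzero polynomial vanishes only on a Lebesgue null set. Let $c_{n,k}>0$ be its minimum on the product of the two unit spheres, and conclude by homogeneity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:KR}]
We use the Kac-Rice formula in the following form \cite[Theorem 2.2]{AAL}. Let $F:U\to\R^n$ be a Gaussian field with $C^1$ paths on an open set $U\subset\R^n$, with $F(x)$ N.D. for every $x$. Then for every $w\in\R^n$ and every Borel set $B\subset U$,
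$$
\E\,\#\{x\in B:F(x)=w\}=\int_B\E\big(|\det F'(x)|\,\big|\,F(x)=w\big)\,p_{F(x)}(w)\,dx,
$$
and both sides are finite if $B$ is compact.

Let $B$ be an open ball of small radius $\delta$, and $N=N(u,B)$. The formula for $F=X$ gives $\E N<\infty$. For $F(s,s')=(X(s),X(s'))$ on $B\times B$ minus the diagonal, it gives, by stationarity,
$$
\E\big(N(N-1)\big)=\int_{|t|<2\delta}{\rm vol}\big(B\cap(B-t)\big)\,\A(t)\,p_{X(0),X(t)}(u,u)\,dt .
$$
The volume in the integrand is at most ${\rm vol}(B)$, and is at least $2^{-d}{\rm vol}(B)$ when $|t|\le\delta$. By \eqref{e:dens}, if $\int\A(t)|t|^{-d}dt$ converges at $0$, then $\E N^2<\infty$ for all small $\delta$. Every compact set is covered by finitely many such balls, and Minkowski's inequality gives the first assertion. If the integral diverges at $0$, then $\E N^2=\infty$ for all small $\delta$. Every set with non-empty interior contains such a ball, which gives the second.
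\end{proof}

\end{document}
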